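\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\ta}{\widetilde{a}}
\newcommand{\tb}{\widetilde{b}}
\newcommand{\tr}{\widetilde{r}}
\DeclareMathOperator{\Out}{Out}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}
\title[Sobolev Bijectivity of the Scattering Transform]
{A Short Proof of Sobolev Bijectivity for the Schr\"odinger Scattering Transform}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 34L25; Secondary 34L40, 81U40}
\keywords{inverse scattering, Miura potential, Marchenko equation, analytic continuation}

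\begin{abstract}
Hryniv, Mykytyuk, and Perry proved that the scattering transform for generic
singular Schr\"odinger operators without bound states, written in Riccati
variables, is a locally bi-Lipschitz bijection from weighted $L^2$ data onto a
set of reflection coefficients in $H^s$, $s>1/2$. We give a short,
self-contained proof. The Marchenko equation supplies an analytic left inverse
on an open half-space. One linear computation at the potential $2\delta$,
together with the identity theorem, shows that it is also a right inverse.
\end{abstract}
\maketitle

\section{Introduction}

Our aim is to give a short proof of the main theorem of Hryniv, Mykytyuk, and
Perry \cite[Theorem 1.2]{HMP}. That theorem describes the reflection
coefficients of generic operators $-d^2/dx^2+q$ on the line whose Riccati
variables lie in weighted $L^2$ spaces. We begin with its setting.

Let $q\in H^{-1}(\R)$ be real, and suppose that
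$\int|\varphi'|^2+\langle q,|\varphi|^2\rangle\ge0$ for all test functions
$\varphi$. By \cite{KPST}, the equation $-y''+qy=0$ has unique positive
solutions $y_\pm$ with $y_\pm(0)=1$ and $\int_{\R^\pm}y_\pm^{-2}=\infty$. The
\emph{extremal Riccati representatives} $u_\pm=y_\pm'/y_\pm$ satisfy
$q=u_\pm'+u_\pm^2$, and $v=u_--u_+$ is continuous and either identically zero or
everywhere positive. The potential is \emph{generic} if
$u_\pm\in L^2(\R)\cap L^1(\R^\pm)$ and $v>0$. Its \emph{Riccati representation}
is the triple
\[
 p=(w_-,w_+,\nu):=\bigl(u_-|_{\R^-},\,u_+|_{\R^+},\,v(0)\bigr).
\]
Fix $s>1/2$. Let $L^{2,s}$ denote the space of real functions $g$ with
$\|g\|:=\|(1+|x|)^sg\|_{L^2}<\infty$, so that $L^{2,s}\subset L^1\cap L^2$. We
consider the potentials with $p$ in
\[
 \cD:=L^{2,s}(\R^-)\times L^{2,s}(\R^+)\times(0,\infty).
\]

For real $k\neq0$, the Jost solutions $f_\pm(x,k)$ of $-f''+qf=k^2f$ are
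specified by $f_\pm-e^{\pm ikx}\to0$ and
$f_\pm'-u_\pm f_\pm\mp ike^{\pm ikx}\to0$ as $x\to\pm\infty$. The reflection
coefficients $r_\pm$ are defined by
\begin{equation}\label{eq:scat}
 f_-(x,k)=a(k)f_+(x,-k)+b(k)f_+(x,k),\qquad r_+=b/a,\qquad r_-=-\overline b/a,
\end{equation}
and the scattering maps are $\cS_\pm:p\mapsto r_\pm$. (The letter $b$ in
\cite{HMP} stands for our $-\overline b$.) Let $\cR_s$ be the set of
$r\in H^s(\R)$ such that $r(-k)=\overline{r(k)}$, $r(0)=-1$, $|r(k)|<1$ for
$k\ne0$, and
\[
 \tr(k):=\frac{1-|r(k)|^2}{k^2}\quad\text{belongs to $H^s(\R)$, with }\tr(0)\neq0 .
\]
It carries the metric
$d_s(r_1,r_2)=\|r_1-r_2\|_{H^s}+\|\tr_1-\tr_2\|_{H^s}$.

\begin{theorem}[\cite{HMP}]\label{thm:main}
For every $s>1/2$, the maps $\cS_\pm$ are bijections of $\cD$ onto $\cR_s$, and
both they and their inverses are locally Lipschitz continuous.
\end{theorem}

The only earlier proof known to us is the one in \cite{HMP}. It estimates
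multilinear expansions for the direct and the inverse map, and it takes
bijectivity from the $L^1\cap L^2$ theory of \cite{FHMP,HMP2}. As in the
classical theory \cite{DT,Mar}, the hard part of that theory is surjectivity.
One must show that the left and right Marchenko equations produce solutions of
differential equations, that the two reconstructions give the same potential,
and that this potential has the prescribed reflection coefficient.

We avoid all three verifications. In a suitable coordinate, $\cR_s$ is an open
half-space $\cB$ of a Banach space and $\cS_+$ is an analytic map
$\Phi:\cD\to\cB$. The Marchenko formula defines an analytic map $G:\cB\to\cD$,
and we check only the easy identity $G\circ\Phi=\mathrm{id}$. At $q=2\delta$ the
differential of $\Phi$ is explicit and invertible. Hence
$\Phi\circ G=\mathrm{id}$ on an open set, and therefore on all of $\cB$. The
same principle shows that there are no bound states. No theorem of inverse
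scattering is assumed, and the weighted estimates need no multilinear
expansions.

We are not aware of an earlier use of this continuation argument for the
scattering map. The other ingredients have precedents. The Riccati variables,
the regularized coefficients $\ta,\tb$, the outer-function formula, and the form
of the Marchenko equation come from \cite{FHMP,HMP2,HMP}. For regular
potentials, Kappeler and Trubowitz \cite{KT} and Maspero and Schaad \cite{MS}
used $2ikb(k)$ as a coordinate ranging over a half-space, and proved that the
scattering map is an analytic diffeomorphism. See also \cite{PT} for analytic
maps in inverse spectral theory. The pointwise bound \eqref{eq:CS} below is a
Hankel-operator version of an estimate of Zhou \cite{Zhou} (see also \cite{DZ}).

Section~\ref{sec:jost} fixes notation and constructs the Jost solutions.
Section~\ref{sec:direct} introduces $\cB$ and $\Phi$, and
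Section~\ref{sec:inverse} constructs $G$. The theorem is proved in
Section~\ref{sec:proof}. An appendix recalls the Wiener--L\'evy lemma for $H^s$.

\section{Jost Solutions and the ZS--AKNS System}\label{sec:jost}

\emph{Analytic} means real analytic, that is, locally the sum of a
norm-convergent power series. Bounded multilinear maps, inversion and the
exponential in a Banach algebra, and compositions of analytic maps are analytic.
Analytic maps are $C^1$, hence locally Lipschitz. Two analytic maps on a convex
open set that agree on a nonempty open subset agree everywhere, as one sees by
restricting them to segments. We call this the \emph{identity theorem}.

Put $\widehat g(k)=\int g(t)e^{2ikt}\,dt$ and $L=L^{2,s}(\R^+)$, with elements
of $L$ extended by zero. Let $\cH$ and $\cH_+$ be the Fourier images of
$L^{2,s}(\R)$ and $L$. Thus $\cH=\{f\in H^s:f(-k)=\overline{f(k)}\}$ is a real
Banach algebra (see the appendix), $\cH_+$ is a closed subalgebra, and
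$\cH=\cH_+\oplus\overline{\cH_+}$. The projection onto $\cH_+$ is
$P\widehat g=\widehat{1_{\R^+}g}$. For $x\ge0$ we use the shifts
\[
 g_x(t)=g(x+t)\quad(t>0),\qquad (\tau_xg)(t)=g(t-x).
\]
We also need the functions
\[
 \eta=\frac{i}{k+i},\qquad \omega=1-\eta=\frac{k}{k+i},\qquad
 \theta=\eta-\omega=\frac{i-k}{i+k}.
\]
Here $\eta\in\cH_+$ is the transform of $2e^{-2t}1_{t>0}$, and
\[
 |\omega|^2+|\eta|^2=|\theta|=1,\qquad \Re(\omega\overline\eta)=0,\qquad
 \theta\overline\omega=-\omega,\qquad \theta\overline\eta=\eta .
\]

For completeness, we recall from \cite[\S2]{HMP2} why each $p\in\cD$ represents
exactly one generic potential. Let $w=w_\pm$ on $\R^\pm$. If $p$ represents $q$,
then $w=u_++v1_{\R^-}$ and $v'=-(u_++u_-)v$, whence $q=w'+w^2+\nu\delta$.
Conversely, this formula defines a potential with nonnegative form
$\int|\varphi'-w\varphi|^2+\nu|\varphi(0)|^2$. The function $y_0=\exp\int_0^xw$
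is bounded above and away from zero, and differentiation shows that
\[
 y_\pm(x)=y_0(x)\Bigl(1+\nu\,1_{\R^\mp}(x)\Bigl|\int_0^xy_0^{-2}\Bigr|\Bigr)
\]
solve $-y''+qy=0$. They are extremal because $y_\pm$ is bounded on $\R^\pm$.
Finally, $u_\pm=w$ on $\R^\pm$, $u_\pm=w+O((1+|x|)^{-1})$ on $\R^\mp$, and
$v=\nu/(y_+y_-)$.

If $q=u'+u^2$, the Schr\"odinger equation says that $f$ and $f^{[1]}=f'-uf$ are
locally absolutely continuous and $(f^{[1]})'=-uf^{[1]}-k^2f$. It is satisfied
by
\begin{equation}\label{eq:f}
 f=e^{ikx}(A+B),\qquad f^{[1]}=ike^{ikx}(A-B)
\end{equation}
whenever $A$ and $B$ solve the ZS--AKNS system
\begin{equation}\label{eq:ZS}
 A'=uB,\qquad B'=-2ikB+uA .
\end{equation}
We look for $A=1+\widehat{\alpha^x}$ and $B=\widehat{\beta^x}$, where
\begin{equation}\label{eq:volt}
 \alpha^x=-\int_x^\infty u(y)\beta^y\,dy,\qquad
 \beta^x=-u_x-\int_x^\infty u(y)\,\tau_{y-x}\alpha^y\,dy .
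\end{equation}
Let $E$ be the Banach space of continuous maps $x\mapsto(\alpha^x,\beta^x)$ from
$[0,\infty)$ to $L\times L$ for which
$\sup_x(\|\tau_x\alpha^x\|+\|\tau_x\beta^x\|)$ is finite.

\begin{proposition}\label{prop:jost}
For $u\in L$, the system \eqref{eq:volt} has a unique solution in $E$. The
functions $m=1+\widehat{\alpha^0}+\widehat{\beta^0}$ and
$n=1+\widehat{\alpha^0}-\widehat{\beta^0}$ in $1+\cH_+$ depend analytically on
$u$, and
\begin{gather}
 m=1-\widehat u+O(\|u\|^2),\qquad n=1+\widehat u+O(\|u\|^2)
 \qquad\text{as }u\to0,\label{eq:born}\\
 \Re(m\overline n)=1,\qquad m(0)=\exp\Bigl(-\int_0^\infty u\Bigr).\label{eq:mn}
\end{gather}
If $u=w_+$, then $f_+(0,k)=m(k)$ and $(f_+'-u_+f_+)(0,k)=ikn(k)$.
\end{proposition}

\begin{proof}
Write \eqref{eq:volt} as $(I-V_u)(\alpha,\beta)=(0,-u_x)$. The right side lies
in $E$, with norm at most $\|u\|$. For $x\le y$ and $g\in L$ we have
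$\|\tau_xg\|\le\|\tau_yg\|$ and $\tau_x\tau_{y-x}=\tau_y$. Hence, if
$N(x)=\|\tau_x\alpha^x\|+\|\tau_x\beta^x\|$, the corresponding quantity for
$V_u(\alpha,\beta)$ is at most $\int_x^\infty|u(y)|N(y)\,dy$. Continuity in $x$
is preserved, by dominated convergence. Iterating gives
$\|V_u^j\|\le\|u\|_{L^1}^j/j!$, so $I-V_u$ is invertible on $E$. Since $V_u$ is
bounded and linear in $u$, the solution is analytic in $u$ and equals
$(0,-u_x)+O(\|u\|^2)$. This gives \eqref{eq:born}.

The Fourier transform of \eqref{eq:volt} reads
\[
 A(x)=1-\int_x^\infty uB\,dy,\qquad B(x)=-\int_x^\infty e^{2ik(y-x)}uA\,dy .
\]
Thus $(A,B)$ solves \eqref{eq:ZS} and tends to $(1,0)$ as $x\to\infty$, so
\eqref{eq:f} is the Jost solution $f_+$ when $u=w_+$. By \eqref{eq:ZS},
$|A|^2-|B|^2$ does not depend on $x$, and $(A+B)'=u(A+B)$ at $k=0$. These two
facts give \eqref{eq:mn}.
\end{proof}

\section{The Direct Problem}\label{sec:direct}

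Put $g^\vee(x)=-g(-x)$. The reflected potential $q(-x)$ has Riccati
representation $p^\vee:=(w_+^\vee,w_-^\vee,\nu)$ and Jost solutions
$f_\mp(-x,k)$. Let $m_+,n_+$ and $m_-,n_-$ be the functions that
Proposition~\ref{prop:jost} assigns to $w_+$ and to $w_-^\vee$. At $x=0$ we then
have
\[
 f_-=m_-,\qquad f_-'-u_+f_-=(f_-'-u_-f_-)+\nu f_-=-ikn_-+\nu m_- .
\]
Set $\ta=\omega a$ and $\tb=\omega b$. At $x=0$, relation \eqref{eq:scat} and
its image under $d/dx-u_+$ become
\begin{equation}\label{eq:match}
 \omega m_-=\ta\,\overline{m_+}+\tb\,m_+,\qquad
 \omega n_-+\nu\eta m_-=\ta\,\overline{n_+}-\tb\,n_+ .
\end{equation}
Since $\Re(m_+\overline{n_+})=1$, the solution is
\begin{equation}\label{eq:ab}
\begin{aligned}
 2\ta&=\omega(m_-n_++m_+n_-)+\nu\eta\,m_-m_+,\\
 2\tb&=\omega(m_-\overline{n_+}-\overline{m_+}n_-)-\nu\eta\,m_-\overline{m_+}.
\end{aligned}
\end{equation}
Hence $\ta\in1+\cH_+$ and $\tb\in\cH$ depend analytically on $p$. Multiply the
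first equation in \eqref{eq:match} by the conjugate of the second and take real
parts. This gives the first identity below; the second follows from
\eqref{eq:ab} and \eqref{eq:mn}:
\begin{equation}\label{eq:unit}
 |\ta|^2=|\omega|^2+|\tb|^2,\qquad
 \tb(0)=-\frac\nu2\exp\Bigl(\int_{\R^-}w_--\int_{\R^+}w_+\Bigr).
\end{equation}
We therefore have an analytic map into an open half-space,
\[
 \Phi:\cD\to\cB:=\{\sigma\in\cH:\sigma(0)<0\},\qquad \Phi(p)=\tb .
\]
Exchanging the subscripts $\pm$ in \eqref{eq:ab} leaves $\ta$ unchanged and
shows that
\begin{equation}\label{eq:refl}
 \Phi(p^\vee)=\theta\,\overline{\Phi(p)},\qquad \cS_-(p)=\cS_+(p^\vee).
\end{equation}

To pass from $\cB$ to $\cR_s$, define
\[
 \Out(W)=\exp(P\log W)\qquad(W\in1+\cH,\ \Re W>0).
\]
By Lemma~\ref{lem:log} this is an analytic map, and
$\Out(W)^{\pm1}=\Out(W^{\pm1})$ belongs to $1+\cH_+$. If $W>0$, then
$\log W=P\log W+\overline{P\log W}$, so $|\Out(W)|^2=W$. Also $\Out(W)(0)>0$,
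because elements of $\cH$ are real at $k=0$.

\begin{proposition}\label{prop:chart}
The formula $\rho(\sigma)=\sigma/\Out(|\omega|^2+|\sigma|^2)$ defines an
analytic map $\cB\to\cH$. It is a bijection of $\cB$ onto $\cR_s$, and $\rho$
and $\rho^{-1}$ are locally Lipschitz with respect to $d_s$.
\end{proposition}

\begin{proof}
For $\sigma\in\cB$, the function $W=|\omega|^2+|\sigma|^2\in1+\cH$ is everywhere
positive. If $r=\rho(\sigma)$, then $r(0)=\sigma(0)/|\sigma(0)|=-1$ and
\[
 1-|r|^2=|\omega|^2/W,\qquad \tr=|\eta|^2/W,\qquad 1-|r|^2+\tr=1/W .
\]
Thus $r\in\cR_s$, the pair $(r,\tr)\in\cH\times\cH$ is analytic in $\sigma$, and
\begin{equation}\label{eq:rhoinv}
 \sigma=r/\Out(1-|r|^2+\tr).
\end{equation}
Conversely, let $r\in\cR_s$. Then $Y=1-|r|^2+\tr=(1+k^2)\tr$ is positive and
lies in $1+\cH$, so \eqref{eq:rhoinv} defines an element $\sigma\in\cB$. Since
$|\omega|^2=(1-|r|^2)/Y$, we get $|\omega|^2+|\sigma|^2=1/Y$, and hence
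$\rho(\sigma)=r$. The right side of \eqref{eq:rhoinv} is analytic in $r$ and
$\tr$, regarded as independent elements of $\cH$. So $\rho^{-1}$ is locally
Lipschitz with respect to $d_s$.
\end{proof}

\begin{proposition}\label{prop:direct}
For every $p\in\cD$ we have $\ta=\Out(|\omega|^2+|\tb|^2)$. Consequently
$1/\ta\in1+\cH_+$ and $\cS_+=\rho\circ\Phi$.
\end{proposition}

\begin{proof}
At $p_0=(0,0,2)$, which represents $q=2\delta$, we have $m_\pm=n_\pm=1$ and
$\ta=\omega+\eta=1$. For $p$ near $p_0$, the power series of the logarithm gives
$\ta=e^\ell$ with $\ell\in\cH_+$. Then
$P\log|\ta|^2=P(\ell+\overline\ell)=\ell$, and \eqref{eq:unit} gives the
asserted formula near $p_0$. Both of its sides are analytic on the convex set
$\cD$, so the identity theorem applies.
\end{proof}

\section{The Inverse Problem}\label{sec:inverse}

Given $r\in\cH$, define $F\in L^{2,s}(\R)$ by $\widehat F=\overline r$. For
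$x\ge0$, define the Hankel operator $T_x$ on the real space $L^2(\R^+)$ by
\[
 (T_xg)(t)=\int_0^\infty F(x+t+\zeta)g(\zeta)\,d\zeta=\langle F_{x+t},g\rangle .
\]
Equivalently, $\widehat{T_0g}=P(\overline r\,\overline{\widehat g})$ and
$T_xg=(T_0g)_x$. In particular, $\|T_x\|\le\|T_0\|\le\|F\|_{L^1}$. On the open
set $\mathcal U=\{r\in\cH:\|T_0\|<1\}$ we put
\begin{equation}\label{eq:M}
 M(r)(x)=F(x)+\bigl\langle F_x,\,T_x(I-T_x^2)^{-1}F_x\bigr\rangle,\qquad x>0 .
\end{equation}

\begin{proposition}\label{prop:M}
The set $\mathcal U$ contains $\cR_s$, and $M:\mathcal U\to L$ is analytic.
\end{proposition}

\begin{proof}
The squared Hilbert--Schmidt norm of $T_0$ is
$\int_0^\infty tF(t)^2\,dt<\infty$. So $T_0$ is compact and attains its norm at
a unit vector $g$. If $r\in\cR_s$, then $|r|<1$ almost everywhere, and
Plancherel's theorem gives $\|T_0\|=\|T_0g\|_{L^2}<1$.

Let $\mathcal C$ be the Banach algebra of bounded norm-continuous families
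$R=(R_x)_{x\ge0}$ of operators on $L^2(\R^+)$. Since
$\|T_x-T_y\|\le\|F_x-F_y\|_{L^1}$, the family $T=(T_x)$ lies in $\mathcal C$. It
depends linearly and boundedly on $r$, and $\|T\|_{\mathcal C}=\|T_0\|$. Hence
$r\mapsto T(I-T^2)^{-1}\in\mathcal C$ is analytic on $\mathcal U$. For
$g,h\in L^{2,s}(\R)$ we have $\|g_x\|_{L^2}\le(1+x)^{-s}\|g\|$, and so
\begin{equation}\label{eq:CS}
 |\langle g_x,R_xh_x\rangle|\le(1+x)^{-2s}\,\|g\|\,\|R\|_{\mathcal C}\,\|h\| .
\end{equation}
Because $s>1/2$, the function $(1+x)^{-2s}$ belongs to $L$. Thus
$(g,R,h)\mapsto\langle g_x,R_xh_x\rangle$ is a bounded trilinear map into $L$,
and $M$ is analytic.
\end{proof}

\begin{proposition}\label{prop:march}
For every $p\in\cD$ we have $w_+=M(\cS_+(p))$.
\end{proposition}

\begin{proof}
Let $r=\cS_+(p)$, and let $(\alpha,\beta)$ solve \eqref{eq:volt} with $u=w_+$.
Divide \eqref{eq:match} by $\ta$. By Proposition~\ref{prop:direct}, the
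functions $\overline{m_+}+rm_+$ and $\overline{n_+}-rn_+$ lie in $1+\cH_+$.
Subtracting $1$, conjugating, and applying $P$, we obtain
$(I\pm T_0)(\alpha^0\pm\beta^0)=\mp F_0$. This is the case $x=0$ of the
Marchenko system
\begin{equation}\label{eq:march}
 \alpha^x+T_x\beta^x=0,\qquad \beta^x+T_x\alpha^x=-F_x .
\end{equation}
For $x>0$, apply that case to the potential $q(\cdot+x)$. Its extremal
representatives are $u_\pm(\cdot+x)$, so its Riccati representation also lies in
$\cD$. Its kernels at the origin are $\alpha^x,\beta^x$, by uniqueness in
\eqref{eq:volt}. Its Jost solutions are $e^{\mp ikx}f_\pm(\cdot+x,k)$, so its
right reflection coefficient is $e^{2ikx}r$, which corresponds to $F(\cdot+x)$.
Thus \eqref{eq:march} holds for all $x\ge0$, and
$\alpha^x=T_x(I-T_x^2)^{-1}F_x$.

Comparing the expressions for $\beta^x$ in \eqref{eq:volt} and \eqref{eq:march}
gives
\[
 u_x-F_x=T_x\alpha^x-\int_x^\infty u(y)\,\tau_{y-x}\alpha^y\,dy .
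\]
Average this identity over $0<t<\varepsilon$ and let $\varepsilon\to0$. The left
side tends to $u(x)-F(x)$ for almost every $x$. The first term on the right is
continuous in $t$, so its average tends to $\langle F_x,\alpha^x\rangle$. In the
last term only $y<x+\varepsilon$ contributes. With
$C=\sup_y\|\alpha^y\|_{L^2}$, its average is therefore bounded by
\[
 C\varepsilon^{-1/2}\int_x^{x+\varepsilon}|u|
 \le C\|u\|_{L^2(x,x+\varepsilon)}\to0 .
\]
Hence $u(x)=F(x)+\langle F_x,\alpha^x\rangle=M(r)(x)$ almost everywhere.
\end{proof}

\begin{corollary}\label{cor:left}
There is an analytic map $G:\cB\to\cD$ with $G\circ\Phi=\mathrm{id}$.
\end{corollary}

\begin{proof}
The bounded linear map $\sigma\mapsto\theta\overline\sigma$ preserves $\cB$,
since $\theta(0)=1$. Define $G(\sigma)=(w_-,w_+,\nu)$ by
\[
 w_+=M(\rho(\sigma)),\qquad w_-=M(\rho(\theta\overline\sigma))^\vee,\qquad
 \nu=-2\sigma(0)\exp\Bigl(\int_{\R^+}w_+-\int_{\R^-}w_-\Bigr)>0 .
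\]
This map is analytic by Propositions~\ref{prop:chart} and~\ref{prop:M}. Suppose
that $\sigma=\Phi(p)$. By \eqref{eq:refl} and Propositions~\ref{prop:direct}
and~\ref{prop:march}, applied to $p$ and $p^\vee$, the first two formulas
recover the components $w_\pm$ of $p$. By \eqref{eq:unit}, the third recovers
$\nu$.
\end{proof}

\section{Proof of the Main Theorem}\label{sec:proof}

We first show that the differential of $\Phi$ at $p_0=(0,0,2)$ is invertible.
It is injective because $G\circ\Phi=\mathrm{id}$. Given an increment
$(\dot w_-,\dot w_+,\dot\nu)$, let $h_+$ and $h_-$ be the Fourier transforms of
$\dot w_+$ and $\dot w_-^\vee$; these are arbitrary elements of $\cH_+$. By
\eqref{eq:born}, the increments of $m_\pm$ and $n_\pm$ are $-h_\pm$ and $h_\pm$.
So \eqref{eq:ab} gives
\begin{align*}
 d\Phi(p_0)(\dot w_-,\dot w_+,\dot\nu)
 &=\omega(\overline{h_+}-h_-)+\eta(h_-+\overline{h_+})-\tfrac12\dot\nu\,\eta\\
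 &=\overline{h_+}+\theta h_--\tfrac12\dot\nu\,\eta .
\end{align*}
As $\cH=\overline{\cH_+}\oplus\cH_+$, this map is onto provided that
$\cH_+\subset\theta\cH_++\R\eta$. Let $g\in L$, and put
$c=\int_0^\infty e^{-2\zeta}g(\zeta)\,d\zeta\in\R$. The convolution of $g$ with
$2e^{2t}1_{t<0}$ equals $2ce^{2t}$ for $t<0$, which means that
$\overline\eta\,\widehat g-c\,\overline\eta\in\cH_+$. Since
$\overline\theta=2\overline\eta-1$, the function
$h=\overline\theta\,\widehat g-2c\,\overline\eta$ also lies in $\cH_+$.
Multiplying by $\theta$ gives $\widehat g=\theta h+2c\eta$, as required.

By the inverse function theorem, $\Phi(\cD)$ contains a nonempty open subset of
$\cB$. On $\Phi(\cD)$ we have $\Phi\circ G=\mathrm{id}$, by
Corollary~\ref{cor:left}. Since $\Phi\circ G$ is analytic and $\cB$ is convex,
the identity theorem gives $\Phi\circ G=\mathrm{id}$ on all of $\cB$.

Thus $\Phi:\cD\to\cB$ is an analytic bijection with analytic inverse $G$. By
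Propositions~\ref{prop:chart} and~\ref{prop:direct}, the map
$\cS_+=\rho\circ\Phi$ is a bijection of $\cD$ onto $\cR_s$, and both $\cS_+$ and
$\cS_+^{-1}=G\circ\rho^{-1}$ are locally Lipschitz. The same holds for $\cS_-$
by \eqref{eq:refl}, because $p\mapsto p^\vee$ is an isometric involution of
$\cD$. This proves Theorem~\ref{thm:main}.\qed

\appendix
\section{The Algebra $H^s(\R)$}

The inequality $(1+|t|)^s\le C\bigl((1+|\zeta|)^s+(1+|t-\zeta|)^s\bigr)$,
Young's inequality, and the embedding $L^{2,s}\subset L^1$ give
$\|g*h\|\le C'\|g\|\,\|h\|$. Hence $\mathcal A=\mathbb C\oplus H^s(\R)$ is a
commutative Banach algebra under an equivalent norm. The following form of the
Wiener--L\'evy theorem is standard. Its proof uses only Gelfand theory and the
holomorphic functional calculus \cite[Chapters 10 and 11]{Rudin}.

\begin{lemma}\label{lem:log}
The principal logarithm is an analytic map from the open subset
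$\{W:\Re W>0\text{ on }\R\}$ of $1+\cH$ into $\cH$.
\end{lemma}

\begin{proof}
Let $\chi$ be a character of $\mathcal A$. If $f$ is a Schwartz function and
$|\lambda|>\|f\|_\infty$, then $(\lambda-f)^{-1}-\lambda^{-1}$ is a Schwartz
function, so $\chi(f)\ne\lambda$. Thus $|\chi(f)|\le\|f\|_\infty$, and by
density this holds for all $f\in H^s$. Therefore $\chi$ extends to a character
of $C(\R\cup\{\infty\})$ and is a point evaluation. It follows that the spectrum
of $W$ is the closure of its range, a compact subset of the open right
half-plane. For a contour in that half-plane surrounding the spectrum,
\[
 \log W=\frac1{2\pi i}\oint(z-W)^{-1}\log z\,dz\in\mathcal A .
\]
The Neumann series for the resolvent shows that this integral is analytic in
$W$. Finally, $\log W$ vanishes at infinity and satisfies
$\log W(-k)=\overline{\log W(k)}$, so it lies in $\cH$.
\end{proof}

\end{document}
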